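\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\TLf}{\mathrm{TL}_{\textup{f-pos}}}
\newcommand{\ANF}{\mathrm{ANF}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

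\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On torsion loci of normal functions and their holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kerr and Tayou on the positive-dimensional torsion locus of an admissible normal function, for an arbitrary polarized variation of negative weight. The proof uses no Ax--Schanuel or geometric Zilber--Pink theorem and no o-minimality. These are replaced by an elementary lemma on the holonomy of a single component of the torsion locus. In particular, we recover the fact that the positive-dimensional torsion locus of the Ceresa normal function is not Zariski dense in $\cM_g$ for $g\geq 3$.
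\end{abstract}
\maketitle

\section{Introduction}

Embed a smooth projective complex curve $C$ of genus $g\geq 3$ in its Jacobian $J(C)$, and write $C^-$ for its image under $-1$. The Ceresa cycle $C-C^-$ is homologous to zero, and the primitive part of its Abel--Jacobi class depends only on $C$. As $C$ varies we obtain an admissible normal function $\nu$ on $\cM_g$, which is nontorsion by \cite{Ce}. The locus where it takes torsion values is a countable union of algebraic subvarieties.

The purpose of this note is to give a simpler proof of the following theorem (see \S\ref{S4}), and of the general result behind it.

\begin{theorem}[Kerr--Tayou \cite{KT}]\label{thm-cer}
The positive-dimensional components of the torsion locus of $\nu$ are not Zariski dense in $\cM_g$. Only finitely many of them have generic Mumford--Tate group $\mathrm{GSp}_{2g}$, and these are defined over $\overline\Q$ and permuted by $\mathrm{Gal}(\overline\Q/\Q)$. All the others lie in the preimage of a finite union of strict Shimura subvarieties of $\cA_g$.
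\end{theorem}

The non-density was found independently by Gao and Zhang \cite{GZ1}. They also showed that $\nu$ has maximal rank, as did Hain \cite{Ha} by a different method.

The general result is the main theorem of Kerr and Tayou, \cite[Theorem 3.2]{KT}. It allows any negative weight, any Mumford--Tate group, and reducible variations with isotrivial summands. We prove it in that generality as Theorem~\ref{main} below. For simple variations the conclusion takes the following form, which contains \cite[Theorem 1.3]{KT}.

\begin{theorem}\label{thm-simple}
Let $\cV$ be a $\Q$-simple, non-isotrivial, polarized $\Z$-VHS of negative weight on a smooth connected quasi-projective variety $\cM$, with generic Mumford--Tate group $G$ and quasi-finite period map $\phi\colon\cM\to X=\Gamma\backslash D$, where $\Gamma\subset G(\Q)$. Suppose that $\cV\neq\cF^{-1}\cV$ or that $\dim\cM\leq\rk(\cV/\cF^0\cV)$. \textup{(}The latter holds if $\dim\cM\leq\frac12\rk\cV$.\textup{)}

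If $\nu\in\ANF_\cM(\cV)$ is nontorsion, then the Zariski closure of the positive-dimensional part of its torsion locus is a strict subvariety of $\cM$. Each component of this closure is a component of the torsion locus or lies in a component of the Hodge locus of $\cV$. When $X$ is a Shimura variety, those of the second kind are mapped by $\phi$ into strict Shimura subvarieties.
\end{theorem}

The earlier proofs of such general statements rest on functional transcendence. Kerr and Tayou apply the geometric Zilber--Pink theorem of Baldi and Urbanik \cite[Theorem 7.1]{BU}, itself a consequence of an Ax--Schanuel theorem. They then analyze the possible mixed Hodge subdata, using also the algebraicity of images of mixed period maps \cite{BBT}. Gao and Zhang \cite{GZ1,GZ2} treat weight $-1$ by means of mixed Ax--Schanuel and o-minimality. Khelifa's recent complement \cite{Kh} to the Kerr--Tayou theorem again relies on \cite{BU}.

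\subsection{Ideas of the proof}
View $\nu$ as an extension $\cE$ of $\Z(0)$ by $\cV$. Over each component of the torsion locus, $1$ lifts to a flat section of $\cF^0\cE$. Let $Z$ be a component of the Zariski closure of all these sections. In flat coordinates, a small piece of $Z$ maps onto a germ of submanifold $B$ of a fiber of $\cE$, and a torsion component $Y$ passing through this piece is contracted to a point. Hence the monodromy of $Y$ preserves $B$. The stabilizer of a germ is an \emph{algebraic} group, so the monodromy Lie algebra of $Y$ is tangent to $B$. By analytic continuation, so is the ideal that it generates in the monodromy Lie algebra of $Z$. Unless a projection of $\nu$ is torsion along $Z$, this ideal contains all translations in the non-isotrivial directions. This makes $B$ too large, either for Griffiths transversality or for the dimension of $\cM$.

Besides classical Hodge theory, we keep two inputs of \cite{KT}. The first is the algebraicity of zero loci \cite{BP}, which underlies the statement itself. The second is the Manin--Mumford theorem. It is needed only for isotrivial summands, hence not for Theorems~\ref{thm-cer} and~\ref{thm-simple}, and it is a special case of Theorem~\ref{main} (Remark~\ref{rem-MM}).

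Two ideas in this outline come from earlier work. Taking the Zariski closure of the Hodge classes inside the bundle $\cF^0$ is due to Klingler and Otwinowska \cite{KO}, who go on to apply Ax--Lindemann. That the stabilizer of an analytic set is normalized by monodromy is a familiar step in proofs of Ax--Schanuel \cite{MPT,BT}, where elements of the stabilizer are produced by point counting; see \cite{BCFN} for a differential approach. What appears to be new is that the holonomy of one torsion component already supplies the stabilizer.

We do not revisit the equidistribution theorem of \cite{KT}, which is a separate result, or the dimension bound for the Ceresa torsion components that is quoted there from \cite{CP}.

\section{Preliminaries on holonomy and normal functions}

\subsection{Holonomy along a flat section}
The \emph{monodromy algebra} of a local system on a connected complex manifold is the Lie algebra of the Zariski closure of its monodromy group. It does not change when we remove a strict closed analytic subset, or pull back by a dominant morphism of smooth connected algebraic varieties. Indeed, in both cases the image of the map on $\pi_1$ has finite index.

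The next lemma is our main tool. It involves no Hodge theory.

\begin{lemma}\label{holonomy}
Let $(\cL,\nabla)$ be a flat holomorphic vector bundle on a connected complex manifold $Z$, and $e$ a holomorphic section such that $\nabla e\colon TZ\to\cL$ has constant rank. Let $Y\subset Z$ be a connected submanifold along which $e$ is flat, let $y\in Y$, and let $\fm_Y\subset\fm_Z\subset\End(\cL_y)$ be the monodromy algebras. If $\xi$ belongs to the ideal of $\fm_Z$ generated by $\fm_Y$, then
\[\xi\, e(y)\in(\nabla e)(T_yZ).\]
\end{lemma}

\begin{proof}
Put $L=\cL_y$ and let $\rho$ be the monodromy representation. On the universal cover $(\widetilde Z,\tilde y)$, the section $e$ becomes a holomorphic map $f\colon\widetilde Z\to L$ with $f(\gamma z)=\rho(\gamma)f(z)$ and $df=\nabla e$. The linear subspace
\[\fs=\{\xi\in\End(L)\ :\ \xi f(z)\in\im(df_z)\text{ for all }z\in\widetilde Z\}\]
is stable under conjugation by $\rho(\pi_1(Z))$, hence by its Zariski closure. So $\fs\cap\fm_Z$ is an ideal of $\fm_Z$, and it suffices to show that $\fm_Y\subset\fs$.

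By the constant rank theorem, $f$ is locally a submersion onto a submanifold of $L$. Thus each $z\in\widetilde Z$ determines a germ of submanifold $B_z$ at $f(z)$. This germ is constant along any path on which $f$ is constant, and $B_{\gamma z}=\rho(\gamma)B_z$. A loop $\gamma$ in $Y$ lifts to such a path from $\tilde y$ to $\gamma\tilde y$. Therefore $\rho(\pi_1(Y))$ fixes the point $b=f(\tilde y)$ and preserves the germ $B=B_{\tilde y}$.

Let $(\cO,\fp)$ be the local ring of holomorphic functions at $b$, and $I\subset\cO$ the ideal of $B$. The stabilizer of $b$ in $\mathrm{GL}(L)$ acts algebraically on each finite-dimensional space $\cO/\fp^k$. The image of $I$ in this space is preserved by $\rho(\pi_1(Y))$, hence by $\fm_Y$. For $\xi\in\fm_Y$, differentiation along the vector field $v\mapsto\xi v$ therefore maps $I$ into $\bigcap_k(I+\fp^k)$, which is $I$ by Krull's theorem. So this vector field is tangent to $B$. This means that the section $\xi f$ of the holomorphic vector bundle $\mathrm{coker}(df)$ vanishes near $\tilde y$. It then vanishes on all of $\widetilde Z$, that is, $\xi\in\fs$.
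\end{proof}

\subsection{Recollections on normal functions}\label{S2.2}
Let $S$ be a smooth connected complex quasi-projective variety and $\cV$ a polarized $\Z$-VHS of negative weight on $S$. An element $\nu\in\ANF_S(\cV)$ is an extension
\begin{equation}\label{ext}
0\to\cV\to\cE\xrightarrow{\ \epsilon\ }\Z(0)\to0
\end{equation}
of admissible variations of mixed Hodge structure. We write $V$ and $E$ for the rational fibers at a base point. The associated section of $\cJ(\cV)=\cV/(\cF^0\cV+\mathbb V_\Z)$ is locally the class of $e_\Z-e$, where $e_\Z$ is a flat integral lift of $1$ and $e$ is any holomorphic lift of $1$ to $\cF^0\cE$.

The value $\nu(s)$ is torsion exactly when $1$ has a rational lift in $F^0\cE_s$. This \emph{Hodge lift} is unique, because $V$ has negative weight. Along a submanifold on which a nonzero multiple of $\nu$ vanishes, the Hodge lifts form a flat section.

A \emph{projection} of $\nu$ is its image in a nonzero quotient of $\cV$. Following \cite{KT}, $\nu$ is \emph{generic} if for no projection does the underlying extension of $\Q$-local systems split. We shall only use the consequence that no projection of $\nu$ is torsion.

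We rely on the following known results.
\begin{enumerate}[label=(\Alph*),leftmargin=1cm]
\item The flat bundle $(\cE,\nabla)$ has a canonical algebraic structure with regular singularities, for which $\cF^\bullet$ is algebraic. Admissibility is preserved by pullback \cite{D1,Sc,Ka}.
\item The zero locus of $\nu$ is algebraic \cite{BP}. The \emph{Hodge locus} of $\cV$, where the Mumford--Tate group is smaller than the generic one, is a countable union of strict closed subvarieties \cite{CDK}.
\item The monodromy invariants of an admissible variation form a constant subvariation (the theorem of the fixed part \cite{Sc,SZ}).
\item The identity component of the Zariski closure of the monodromy group of an admissible variation is a normal subgroup of the generic Mumford--Tate group \cite[Theorem 1]{An}. In the pure case it is semisimple \cite[4.2.9]{D2}.
\end{enumerate}
The next two are needed only when $\cV$ has an isotrivial summand.
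\begin{enumerate}[label=(\Alph*),leftmargin=1cm,start=5]
\item If $\cV$ is constant and $s\in S$, then $\nu=\nu(s)+\cJ(\lambda)\circ\mathrm{alb}_s$. Here $\lambda\colon H_1(S,\Z)\to V_\Z$ is a morphism of mixed Hodge structures, and $\mathrm{alb}_s$ is the Albanese morphism from $S$ to the semiabelian variety $\cJ(H_1(S))$. This is the first case of the classification of unipotent variations \cite[Theorem 1.6]{HZ}.
\item An irreducible closed subvariety of an abelian variety or an algebraic torus in which the torsion points are Zariski dense is a torsion translate of a connected algebraic subgroup (the Manin--Mumford theorem \cite{Ra,La}).
\end{enumerate}

By a \emph{component} of the torsion locus $\TL(\nu)$ we mean an irreducible component of the zero locus of some $m\nu$, $m\geq1$. For an irreducible subvariety $Y\subset S$, we write $\fh_Y\subset\End(V)$ and $\fm_Y\subset\End(E)$ for the rational monodromy algebras of $\cV$ and $\cE$ on $Y^{\sm}$. Restriction to $V$ maps $\fm_Y$ onto $\fh_Y$.

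Call $\cV$ \emph{neat} if its monodromy is trivial modulo $3$. The eigenvalues of each monodromy operator then generate a torsion-free group, so the monodromy groups of $\cV$ and $\cE$ have connected Zariski closures. By (D), they lie in the generic Mumford--Tate groups.

\subsection{Normal functions without torsion projections}
We record two consequences of these results. For $v\in V$, let $\tau_v\in\End(E)$ be the infinitesimal translation $x\mapsto\epsilon(x)v$. If $\xi\in\End(E)$ has image in $V$, as all elements of $\fm_S$ do, then
\begin{equation}\label{bracket}
[\xi,\tau_v]=\tau_{\xi v}.
\end{equation}
The first lemma is a variant of the standard description of the unipotent part of the monodromy; compare \cite{An,KT,GZ2}.

\begin{lemma}\label{translations}
Suppose that $\cV$ is neat and no projection of $\nu$ is torsion. Then every ideal $\fn$ of $\fm_S$ contains $\tau_v$ for all $v\in\fn V$.
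\end{lemma}

\begin{proof}
The generic Mumford--Tate group $\cG$ of $\cE$ maps onto the generic Mumford--Tate group $G$ of $\cV$, with kernel $1+\tau(W)$ for a $G$-stable subspace $W\subset V$. It acts on $E/W$ through the reductive group $G$, and so fixes a lift of $1$ there. This lift is monodromy invariant and is a Hodge class. Hence $\nu$ is torsion modulo $W$, which forces $W=V$.

Now (D) and \eqref{bracket} give $\tau(\fh_SV)=[\fm_S,\tau(V)]\subset\fm_S$. Taking brackets with $\fn$ gives $\tau(\fn\fh_SV)\subset\fn$. Finally $\fn\fh_SV=\fn V$, since $V=V^{\fh_S}\oplus\fh_SV$ by semisimplicity.
\end{proof}

\begin{lemma}\label{constant}
Suppose that $\cV$ is constant, no projection of $\nu$ is torsion, and $\TL(\nu)$ is Zariski dense in $S$. Then $\nu\colon S\to\cJ(V)$ is a dominant morphism of algebraic varieties.
\end{lemma}

\begin{proof}
Apply (E) at a point $s\in\TL(\nu)$. Then $\nu$ is torsion modulo the image of $\lambda_\Q$, so $\lambda_\Q$ is surjective. Thus $V$ has type $\{(-1,0),(0,-1)\}$ or $\{(-1,-1)\}$, and $\cJ(V)$ is an abelian variety or an algebraic torus. The map $\cJ(\lambda)$ is algebraic \cite[10.1.3]{D2}, and hence so is $\nu$. By (F), the Zariski closure of $\nu(S)$ is a torsion translate of $\cJ(W)$ for a Hodge substructure $W\subset V$. As $\nu$ is torsion modulo $W$, we have $W=V$.
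\end{proof}

\section{The torsion locus of an admissible normal function}

\subsection{The main theorem}
Fix a nonzero polarized $\Z$-VHS $\cV$ of negative weight on a smooth connected complex quasi-projective variety $\cM$. Denote by $G$ its generic Mumford--Tate group, by $\fh=\fh_\cM$ its monodromy algebra, and by $\phi\colon\cM\to\Gamma\backslash D$ its period map. As usual $\Gamma\subset G(\Q)$, so that the subvariations of $\cV$ correspond to the $G$-stable subspaces of $V$. Arranging this may require a finite \'etale cover of $\cM$; such a cover is also taken in \cite{KT}, and we return to it in Remark~\ref{rem-cover}.

Write $\fh=\bigoplus_j\fh_j$ as a sum of $\Q$-simple ideals. By (D), the connected group $G$ normalizes each $\fh_j$, which therefore defines a subvariation of $\End(\cV)$. Its period map is the projection of $\phi$ to the $j$-th simple factor of the monodromy period domain.

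\begin{definition}
An irreducible subvariety $Y\subset\cM$ has \emph{factorwise positive dimension} if $\dim Y>0$ and none of these projections is constant on $Y$.\footnote{The first condition follows from the second unless $\cV$ is isotrivial.} We write $\TLf(\nu)$ for the union of the components of $\TL(\nu)$ with this property.
\end{definition}

For such a $Y$,
\begin{equation}\label{fpos}
\text{the only ideal of $\fh$ containing $\fh_Y$ is $\fh$.}
\end{equation}
Otherwise $\fh_Y$ would centralize some $\fh_j$. The corresponding variation would have finite monodromy on $Y^{\sm}$, and its period map would be constant on $Y$ by (C).

\begin{theorem}[{\cite[Theorem 3.2]{KT}}]\label{main}
Let $\nu\in\ANF_\cM(\cV)$ be generic, or more generally have no torsion projection. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item $\cV\neq\cF^{-1}\cV$, or
\item $\dim\cM\leq\rk\cJ(\cV):=\rk(\cV/\cF^0\cV)$.
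\end{enumerate}
Then the Zariski closure $\cT$ of $\TLf(\nu)$ is a strict subvariety of $\cM$. Furthermore, there are finitely many projections $\nu_i$ of $\nu$ such that every irreducible component of $\cT$ lies in a component of the Hodge locus of $\cV$ or in some $\TLf(\nu_i)$.
\end{theorem}

\begin{proof}
A further finite \'etale cover changes neither $G$ nor the set of projections, and replaces the loci in question by their preimages. So we may assume that $\cV$ is neat. Let $S$ be a connected component of the smooth locus of $\cT$. We claim that
\begin{equation}\label{claim}
\text{if $S$ is not contained in the Hodge locus, some projection of $\nu$ is torsion on $S$.}
\end{equation}
This implies the theorem. It rules out $S=\cM$, and there are only finitely many $S$. If $S$ is contained in the Hodge locus, then $\overline S$ lies in one of its countably many components. If a projection $\nu_i$ is torsion on $S$, then $\overline S$ lies in a component of $\TL(\nu_i)$, which has factorwise positive dimension because it contains a subvariety that does.

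Suppose that \eqref{claim} fails for $S$. The generic Mumford--Tate group of $\cV|_S$ is then $G$. Hence $\cV|_S$ has the same quotients as $\cV$, and $\nu|_S$ has no torsion projection.

The quotient $V_0=V/\fh V$, which may be zero, is a constant variation by (C). Let $\nu_0\colon S\to\cJ(V_0)$ be the image of $\nu|_S$. Since $\TL(\nu)\cap S$ is Zariski dense in $S$, Lemma~\ref{constant} shows that $\nu_0$ is a dominant morphism.

\smallskip
\emph{Step 1: choice of one torsion component.} By (A),
\[\pi\colon\cP=\{x\in\cF^0\cE|_S\ :\ \epsilon(x)=1\}\longrightarrow S\]
is an algebraic bundle of affine spaces under $\cF^0\cV$, and the tautological section $e$ of $\pi^*\cE$ is algebraic. For each component $T$ of $\TLf(\nu)$ that meets $S$, the Hodge lifts over $T^{\sm}\cap S$ form a connected complex submanifold $\widehat T\subset\cP$, along which $e$ is flat. The Zariski closure of $\bigcup_T\widehat T$ dominates $S$. So it has a smooth connected Zariski open subset $Z$ which dominates $S$. Shrinking $Z$, we may assume that $\nabla e\colon TZ\to\pi^*\cE$ has constant rank and that $\nu_0\circ\pi\colon Z\to\cJ(V_0)$ is a submersion.

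By density, $Z$ meets some $\widehat T$. Then $Y=\widehat T\cap Z$ is the complement in $\widehat T$ of a strict closed analytic subset. Fix $y\in Y$, take $\pi(y)$ as base point, and set
\[N=(\nabla e)(T_yZ).\]
Since $e$ lies in $\cF^0$ and $\epsilon(e)=1$ is constant, Griffiths transversality gives
\begin{equation}\label{small}
N\subset F^{-1}V_\C.
\end{equation}

\smallskip
\emph{Step 2: holonomy.} The monodromy algebras of $\pi^*\cE$ on $Y$ and on $Z$ are $\fm_T$ and $\fm_S$. Let $\fn$ be the ideal of $\fm_S$ generated by $\fm_T$. Its image $\fa$ in $\End(V)$ is an ideal of $\fh_S$. In turn $\fh_S$ is an ideal of $\fh$, being normalized by $G$ according to (D). As $\fh$ is semisimple, $\fa$ is an ideal of $\fh$, and it contains $\fh_T$. By \eqref{fpos} we get
\begin{equation}\label{nV}
\fn V=\fa V=\fh V.
\end{equation}
For $v\in\fh V$, Lemma~\ref{translations} now gives $\tau_v\in\fn$, and Lemma~\ref{holonomy} gives $v=\tau_v\,e(y)\in N$. Thus $\fh V_\C\subset N$.

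On $Z$, the normal function $\pi^*\nu$ is locally the class of $e_\Z-e$. So the differential of the submersion $\nu_0\circ\pi$ at $y$ is $-\nabla e$ modulo $\fh V_\C+F^0V_\C$. Together with $\fh V_\C\subset N$, this shows that
\begin{equation}\label{big}
N+F^0V_\C=V_\C.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{small} and \eqref{big} we have $V_\C=F^{-1}V_\C$, so (i) fails.

Next consider the map $T_yZ\to V_\C/F^0V_\C$ induced by $\nabla e$, which is surjective by \eqref{big}. It kills the vectors tangent to the fiber of $\pi$, because that fiber is an affine space under $F^0V_\C$. It therefore factors through $d\pi(T_yZ)\subset T_{\pi(y)}S$. It also kills $T_yY$, on which $d\pi$ is injective. Hence
\[\rk\cJ(\cV)\leq\dim S-\dim T<\dim\cM,\]
so (ii) fails as well. This contradiction proves \eqref{claim}.
\end{proof}

\subsection{Simple variations, and two remarks}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
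We run the same proof with all the positive-dimensional components $T$ of $\TL(\nu)$. Apart from $\dim T>0$, factorwise positivity entered the proof of \eqref{claim} only through \eqref{nV}. Here $\fh_T\neq0$, by (C) and the quasi-finiteness of $\phi$. So $\fa V$ is a nonzero $G$-stable subspace of $V$. It equals $V$ by simplicity, and \eqref{nV} holds, with $V_0=0$.

The only projection of $\nu$ is $\nu$ itself, so the closure is strict. A component of it on which $\nu$ is torsion lies in a positive-dimensional component of $\TL(\nu)$, and so equals it. Finally, if $X$ is a Shimura variety, a subvariety with generic Mumford--Tate group $G'\subsetneq G$ maps into a Shimura subvariety attached to $G'$. This subvariety is strict, since $X$ has points with Mumford--Tate group $G$.
\end{proof}

\begin{remark}\label{rem-MM}
Any proof of Theorem~\ref{main} must use or reprove (F). Let $A$ be an abelian variety or a torus, and $B\subsetneq A$ an irreducible closed subvariety lying in no translate of a strict algebraic subgroup. For any smooth connected curve $C$, the map $B^{\sm}\times C\to A$ is a generic normal function satisfying (ii). The theorem says that the torsion points are not Zariski dense in $B$, and this is equivalent to (F).
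\end{remark}

\begin{remark}\label{rem-cover}
If the monodromy group is not contained in $G$, let $\cM'\to\cM$ be a finite Galois \'etale cover on which it is. By semisimplicity, there is a smallest subvariation of $\cV|_{\cM'}$ modulo which $\nu$ is torsion. It descends to $\cM$, so $\nu$ acquires no torsion projection on $\cM'$. Theorem~\ref{main} therefore still gives $\cT\neq\cM$, and its second assertion holds with projections $\nu_i$ defined over $\cM'$.

One cannot ask for more. In Remark~\ref{rem-MM}, take $A=\mathbb G_m^4/\mathbb G_m$ and $B=\{x_1+x_2+x_3+x_4=0\}$, and let the symmetric group $\mathfrak S_4$ act freely on $C$. On $\cM=(B\times C)/\mathfrak S_4$ the variation is simple, with empty Hodge locus. Four roots of unity with sum zero form two opposite pairs. So $\cT$ is the image of $\{x_1+x_2=0\}\times C$, on which $\nu$ is not torsion.
\end{remark}

\section{Applications}\label{S4}

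\subsection{The Ceresa normal function}
Let $\cM$ be the moduli space of curves of genus $g\geq3$ with a symplectic isomorphism $J(C)[3]\cong(\Z/3)^g\times\mu_3^g$. It is smooth and geometrically connected over $\Q$, and finite over $\cM_g$. The Ceresa normal function takes values in the variation with fiber
\[V=\Bigl(\textstyle\bigwedge^3H_1(C)\big/\,\theta\wedge H_1(C)\Bigr)(-1),\]
where $\theta$ is the polarization class. This is a faithful irreducible representation of $G=\mathrm{GSp}_{2g}$, and $V^{-2,1}\neq0$. The period map is quasi-finite by Torelli's theorem, and $\nu$ is nontorsion by \cite{Ce}. Theorem~\ref{thm-simple} thus gives all of Theorem~\ref{thm-cer} except the statement on fields of definition.

\subsection{Fields of definition}
Kerr and Tayou deduce that statement from \cite{KOU}. With finiteness in hand, the conjugation argument behind it can be given directly.

\begin{proposition}
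In Theorem~\ref{thm-simple}, suppose that $G^{\mathrm{ad}}$ is $\Q$-simple, and that $\cM$ and the extension of algebraic flat bundles underlying \eqref{ext} are defined over a number field $K$. Then the positive-dimensional components of $\TL(\nu)$ not contained in the Hodge locus are defined over $\overline\Q$ and permuted by $\mathrm{Gal}(\overline\Q/K)$.
\end{proposition}

\begin{proof}
By (D), $\fh$ is the Lie algebra of $G^{\mathrm{der}}$. Consider the following conditions on an irreducible closed subvariety $Y\subset\cM_\C$:
\begin{enumerate}[label=(\alph*),leftmargin=1cm]
\item $\dim\fh_Y=\dim\fh$;
\item the extension of algebraic flat bundles splits on $Y^{\sm}$.
\end{enumerate}
By regularity, $\dim\fh_Y$ is the dimension of the Tannaka group of the algebraic flat bundle $\cV|_{Y^{\sm}}$. So both conditions are invariant under $\mathrm{Aut}(\C/K)$.

If $\dim Y>0$ and $Y$ is not contained in the Hodge locus, then $\fh_Y$ is a nonzero ideal of $\fh$, and (a) holds. Conversely, under (a) we have $\dim Y>0$, and the generic Mumford--Tate group of $Y$ contains $G^{\mathrm{der}}$. It also surjects onto $G/G^{\mathrm{der}}$, since the Hodge cocharacter is constant in this quotient. So it equals $G$.

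Given (a), condition (b) is equivalent to $\nu|_Y$ being torsion. Indeed, $V$ has no monodromy invariants on $Y^{\sm}$, so under (b) the invariants of $E$ form a line mapping onto $\Q(0)$. By (C), this line contains a Hodge lift. Conversely, the Hodge lifts give a flat splitting, which is algebraic by regularity.

The components in question are therefore the maximal subvarieties satisfying (a) and (b), so $\mathrm{Aut}(\C/K)$ permutes them. They are finite in number by Theorem~\ref{thm-simple}, and hence defined over $\overline\Q$.
\end{proof}

For the Ceresa normal function we may take $K=\Q$. Indeed, let $j\colon C\to J(C)$ be the map $x\mapsto(2g-2)x-K_C$. The extension attached to $(2g-2)^3\nu$ is a Tate twist of a quotient of $H_3$ of the mapping cone of $(j,-j)\colon C\sqcup C\to J(C)$. This construction and its Gauss--Manin connection are defined over $\Q$, which completes the proof of Theorem~\ref{thm-cer}.

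\end{document}
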